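\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf LINEARIZING $W$-ALGEBRAS WITH THE FEWEST CURRENTS}\vspace{1cm}\\
{\bf Abstract}
\end{center}
We determine how many currents a linear algebra needs in order to contain a given $W$-algebra in a nonlinear basis. Among linearizations with positive spins and a classical limit, the least number is $N(N-1)/2$ for $W_N$ and $r^2-r+1$ for the algebra of spins $2,4,\dots,2r$. We find it exactly for every integral $sl(2)$ embedding in $sl(N)$ and $sp(2r)$, and to within $h-1$ for every integral embedding in a simple Lie algebra with Coxeter number $h$. The minimal linear algebras are shown to work in the quantum theory at every noncritical level. For $W_N$ this proves a conjecture of Krivonos and Sorin.

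\section{Introduction}

Nonlinear $W$-algebras are much harder to represent than linear ones, so it is useful to know when the nonlinearity is only a matter of basis. Krivonos and Sorin \cite{KS1} found that $W_3$ becomes linear once a single spin 1 current is added. They obtained a similar result for $W_3^{(2)}$ and conjectured that other $W$-algebras can be treated likewise. One extra current also suffices for $W_{2,4}$ \cite{BKS}. For $W_N$, a linear algebra with $N(N-1)/2$ currents was proposed in \cite{KS2}, where the quantum statement was checked for $N\le4$ and conjectured in general. Madsen and Ragoucy \cite{MR1,MR2} derived such algebras for many reductions of $sl(N)$ and $sp(2r)$ by secondary Hamiltonian reduction, a procedure recently put on a general footing in \cite{GJ}. Their quantum linearization uses a modified operator product whose associativity, as they point out, they do not prove in general. If size is no concern, a linear algebra for any Drinfeld--Sokolov reduction can be read off from the BRST analysis of \cite{BT,KW}.

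For the principal algebras, all these constructions add a number of currents that grows as the square of the rank. Is this a defect of the methods, or is the economy of the $W_3$ case really lost? To our knowledge no lower bound has been available. In this letter we prove one and show that it is attained.

Let $\fg$ be a simple Lie algebra with Coxeter number $h$, and let $e,x,f$ span an $sl(2)$ subalgebra, $[x,e]=e$. We assume that the embedding is integral, so that the eigenvalues of $\ad x$, called degrees, are integers. Put $\fp=\bigoplus_{j\ge0}\fg_j$ and choose a Borel subalgebra $\fb\subset\fp$ whose Cartan subalgebra contains $x$. The simple roots then have degree 0 or 1. We call a simple root {\em isolated} if it and all its neighbours in the Dynkin diagram have degree 1. Let $W$ be the corresponding Drinfeld--Sokolov algebra, and let $\nu$ be the least number of currents in a linearization of $W$ with positive spins and a classical limit (the definitions open Section 2). Our result is the following.

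\medskip\noindent
{\em (i) In all cases $\dim\fp-h+1\le\nu\le\dim\fp$.}

\noindent
{\em (ii) If there is no isolated root, then $\nu=\dim\fp$.}

\noindent
{\em (iii) If there is an isolated root and $\fg$ is $sl(N)$ or $sp(2r)$, then $\nu=\dim\fp-h+1$.}

\medskip\noindent
The same statements hold for linearizations of the classical algebras. For the principal embedding $\fp=\fb$ and every simple root is isolated, so $\nu=N(N-1)/2$ for $W_N$. Section 2 proves the upper bounds, including the quantum statement left open in \cite{KS2,MR2}. Section 3 proves the lower bounds.

\section{Linearizing the reductions of $sl(N)$ and $sp(2r)$.}

This Section constructs the linear algebras needed for (i)--(iii). As in \cite{KS1}, a change of basis is a transformation that is polynomial in the currents and their derivatives and has a polynomial inverse. A {\em linearization} of $W$ is an algebra freely generated by $n$ bosonic currents, with operator product expansions (OPEs) linear up to c-numbers, in which some of the currents generate $W$ after a change of basis. The currents carry {\em spins}. By this we mean a grading that is respected by the OPEs and by the change of basis, and is the usual one on $W$. It need not come from a stress tensor. The same definition applies to Poisson brackets.

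Let $k$ be the level and $\kappa=k+h^\vee\ne0$. A family of quantum linearizations {\em has a classical limit} if, after a rescaling of the currents, the singular OPEs multiplied by $\kappa$ and the change of basis tend, as $\kappa\to\infty$, to a linearization of the classical $W$-algebra.

We obtain $W$ by BRST reduction with the constraints $J^y=\chi(y)\equiv(e|y)$ for $y\in\fg_{<0}$. The ghost-corrected currents $\hat J^y$, $y\in\fp$, form a linear algebra, in which $y\in\fg_j$ has spin $1+j$. By \cite{BT} and \cite[Theorem 4.1]{KW}, $W$ is freely generated by fields
\begin{equation}\label{tri}
W^a=\hat J^a+(\mbox{terms built from currents of lower degree}),\qquad [e,a]=0 .
\end{equation}
This is a linearization with $\dim\fp$ currents.

Now suppose that there is an isolated root. For $sl(2)$ the algebra $W$ is the Virasoro algebra and (iii) is trivial. So let $\fg=sl(N)$, $N\ge3$, or $\fg=sp(2r)$, $r\ge2$, with roots written in the usual basis $\epsilon_i$. The multiplicities of the eigenvalues of $x$ in the defining representation are symmetric and do not decrease towards zero. An isolated root gives two consecutive simple eigenvalues, so the two largest eigenvalues are simple too. Hence $\alpha=\epsilon_1-\epsilon_2$ is isolated, and $e-e_\alpha$ is a sum of root vectors not involving $\epsilon_1$.

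The centralizer $\fz$ of $e_\alpha$ is spanned by $e_\alpha$, by $\ker\alpha$, by the positive root vectors not involving $\epsilon_2$ and by the negative ones not involving $\epsilon_1$. Therefore
\begin{equation}
\fz=\fm\oplus\C e_\alpha\oplus\fp',\qquad \fm=\fz\cap\fg_{<0},
\end{equation}
where $\fp'$ is spanned by $\ker\alpha$ and the root vectors of $\fp$ not involving $\epsilon_2$. It is a copy of a parabolic subalgebra of $sl(N-1)$ or $sp(2r-2)$, of dimension $\dim\fp-h$.

Let $W^{lin}$ be generated by $T$ and by currents $J^y$, $y\in\fp'$, with the OPEs
\begin{align}
T(z_1)T(z_2)&=\frac{c/2}{z_{12}^4}+\frac{2T}{z_{12}^2}+\frac{T'}{z_{12}},\nonumber\\
T(z_1)J^y(z_2)&=\frac{2\kappa(x|y)-{\rm tr}_+\ad y}{z_{12}^3}+\frac{(1+j)J^y}{z_{12}^2}+\frac{(J^y)'}{z_{12}},\qquad y\in\fg_j,\label{lin}\\
J^y(z_1)J^{y'}(z_2)&=\frac{k(y|y')+{\rm tr}_+(\ad y\,\ad y')}{z_{12}^2}+\frac{J^{[y,y']}}{z_{12}} .\nonumber
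\end{align}
Here $c$ is the central charge of $W$ and ${\rm tr}_+$ is the trace over $\fg_{>0}$. For the principal embedding in $sl(3)$ this is the algebra of \cite{KS1}, with $c_1+1=2\kappa/3$. For the principal embedding in $sl(N)$ it is the algebra proposed in \cite{KS2}. We will prove that {\em $W^{lin}$ is a linearization of $W$ for every $\kappa\neq0$.} Below, $X_{(n)}X'$ denotes the coefficient of $z_{12}^{-n-1}$ in $X(z_1)X'(z_2)$.

\medskip\noindent{\em The intermediate algebra.}
Let $\fu$ be spanned by the negative root vectors involving $\epsilon_1$, so that $\fg_{<0}=\fm\ltimes\fu$. The BRST operator splits as $d=d_1+d_2$. Here $d_1$ imposes the constraints on $\fu$, and $d_2$ imposes those on the currents of $\fm$ corrected by the ghosts of $\fu$.

The grading by the first fundamental coweight is good for $e_\alpha$, so \cite[Theorem 4.1]{KW} applies to $d_1$. The resulting algebra $Z$ is realized by $d_1$-closed fields and is freely generated by fields $X^y$, $y\in\fz$, of the form (\ref{tri}). For $y\in\fm$ these are the corrected currents just mentioned. If $\Lambda$ is the ghost system of $\fm$, the inclusion of $Z\otimes\Lambda$ in the full complex induces an isomorphism
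\begin{equation}\label{sec}
H(Z\otimes\Lambda,d_2)\simeq W .
\end{equation}
This is the secondary reduction of \cite{MR1,GJ}. To see it, remove the acyclic tensor factor generated by the antighosts of $\fu$ and their images under $d$. In what remains, the spin defined by the first coweight is non-negative and has finite-dimensional eigenspaces. It is preserved by $d_1$ and is not raised by $d_2$. We thus have a union of finite-dimensional double complexes whose $d_1$-cohomology is concentrated in $\fu$-ghost number zero, and (\ref{sec}) follows.

Choose the stress tensor $T$ of $Z$ so that the spin of $X^y$ is one plus the eigenvalue of $\frac12\alpha^\vee$ on $y$. Since $\kappa\ne0$, it can replace $X^{e_\alpha}$ as a generator. Define the {\em charge} of a root as the coefficient in it of the second simple root. The neutral generators of $Z$ are $T$ and the spin 1 currents of a reductive algebra $\fz_0$. The others have charge $\pm1$ and spin $3/2$, or, for $sp(2r)$, charge $\pm2$ and spin 2. For $sp(4)$ there is instead a single pair of charge $\pm1$ and spin 2.

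The poles in the OPE of fields of spins $\Delta$ and $\Delta'$ have spin at most $\Delta+\Delta'-1$. For two generators with charges of the same sign this allows only the simple pole $X^{[y,y']}$. For opposite signs it excludes products of two charged generators, unless the charges are $2$ and $-2$. The charged generators also have the lowest spin in their charge sectors, so they are primary. Hence $Z$ is an algebra $A$ of the following kind. It is freely generated by a stress tensor $T$ and by fields $X^y$, where $y$ runs over a space $\fa_-\oplus\fa_0\oplus\fa_+$ graded by an integer charge, and:

\begin{itemize}
\item[(P1)] The fields of $\fa_0\oplus\fa_+$, and likewise those of $\fa_0\oplus\fa_-$, form a current algebra, with c-numbers only in the neutral sector. The neutral currents have spin 1 and the charged fields are primary. The Lie algebras $\fa_\pm$ are generated by their elements of charge $\pm1$.
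\item[(P2)] In the singular OPE of a generator of charge $\mp1$ with one of charge $\pm q$, $q\ge1$, each term is a product of neutral generators and at most one generator of charge $\pm(q-1)$, derivatives being allowed.
\end{itemize}

\noindent{\em A ghost realization.}
Given such an $A$, let $D$ be the system of bosonic ghosts $(\beta_y,\gamma^y)$, with $y$ in a basis of $\fa_-$ and $\beta_y$ having the spin and charge of $X^y$. The neutral generators have their standard bilinear realizations $T_D,J_D$ in $D$. Let $\tilde A$ be a copy of the linear algebra of the generators of charge $\ge0$, with the c-number terms of $T_D,J_D$ subtracted from its own. This is consistent because the positive generators span an ideal. Let $L^y\in D$ be the currents of left translations on the group $\exp\fa_-$, written in exponential coordinates $\gamma$.

We claim that {\em there is a homomorphism $\varphi:A\to D\otimes\tilde A$, preserving spin and charge, such that}
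\begin{equation}\label{phi}
\varphi(X^y)=L^y\quad(y\in\fa_-),\qquad \varphi(X)=\tilde X+(\mbox{terms containing }\gamma)
\end{equation}
{\em for every other generator $X$.} For $A=Z$ and $\fg=sl(N)$ such a realization was found by explicit calculation in \cite{KS2}. Our argument is modelled on the cohomological construction of Wakimoto modules \cite{FF1} and needs no structure constants.

Put $\varphi(T)=\tilde T+T_D$ and $\varphi(J)=\tilde J+J_D$ on the neutral generators. The currents $L^y$ are linear in $\beta$, and single contractions give their required OPEs. A double contraction involving $L^y$ would be a polynomial of negative charge in the $\gamma$'s and their derivatives. There is no such polynomial. So $\varphi$ is a homomorphism on the subalgebra $A^{\le}$ of the generators of charge $\le0$.

For the same reason the currents of right translations commute with the $L^y$. They have negative charge, and together with the $\gamma$'s they generate $D$ freely. The modes $L^y_{(n)}$, $n\ge0$, therefore act only on the polynomials in $\gamma,\gamma',\dots$, which are the functions on the jet groups of $\exp\fa_-$. An invariant function is constant, and a closed polynomial one-form on an affine space is exact. This gives two facts.

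\begin{itemize}
\item[(a)] A field of $D\otimes\tilde A$ killed by all these modes has no component in which $D$ carries positive charge.
\item[(b)] Let $\tilde A^0$ be the subalgebra of the neutral generators. Any one-cocycle of the Lie algebra of these modes, with values in $D\otimes\tilde A^0$ and vanishing for large $n$, is a coboundary.
\end{itemize}

Let $G$ be a generator of charge 1. By (P2), $X^y_{(n)}G$ lies in $A^{\le}$ for $y\in\fa_-$ and $n\ge0$, and its image under $\varphi$ is a cocycle. By (a) and (b) there is a unique $G_0\in D\otimes\tilde A^0$ of charge 1 with
\begin{equation}\label{G0}
L^y_{(n)}G_0=\varphi\big(X^y_{(n)}G\big),\qquad n\ge0 .
\end{equation}
Extend $G\mapsto G_0$ to derivatives, and let $\xi$ be a non-negative mode of a neutral generator. Commuting $L^y_{(n)}$ through $\xi$ and using (\ref{G0}), we find that $\xi G_0-(\xi G)_0$ is killed by all $L^y_{(n)}$. By (a) it vanishes. Hence $\varphi(G)=\tilde G+G_0$ has the correct OPEs with all generators of charge $\le0$.

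We proceed by induction on $q\ge2$. Suppose that $\varphi$ is defined on the positive generators of charge below $q$, and that $D$ carries positive charge in every term of $\varphi(X)-\tilde X$. Suppose also that $\varphi$ preserves their OPEs with the generators of charge $\le0$, and their mutual OPEs of total charge below $q$. Then $\varphi$ preserves all products of total charge below $q$ in the subalgebra of the generators of charge $\ge0$.

Take positive generators $X,X'$ of total charge $q$, and $y$ of charge $-1$. By (P2) and the commutator formula, $X^y_{(m)}(X_{(n)}X')$ is a sum of such products of charge $q-1$. Therefore
\begin{equation}\label{ind}
L^y_{(m)}\big(\varphi(X)_{(n)}\varphi(X')\big)=\varphi\big(X^y_{(m)}(X_{(n)}X')\big),\qquad m,n\ge0 .
\end{equation}
Consider any linear relation among the fields $X_{(n)}X'$, and form the same combination of the fields $\varphi(X)_{(n)}\varphi(X')$. By (\ref{ind}) and (P1) it is killed by all the modes in (a). Its component with $D$ neutral vanishes, because the $\tilde X$ obey the relation. In its other components $D$ has positive charge, so by (a) the whole combination is zero. Thus the higher poles vanish, and the formula $\varphi(X_{(0)}X')=\varphi(X)_{(0)}\varphi(X')$ consistently defines $\varphi$ on the generators of charge $q$.

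The OPEs of these new fields with the generators of charge $-1$ are correct by (\ref{ind}). Those with the neutral generators are correct by the commutator formula. The modes of the remaining negative generators are iterated commutators of modes of charge $-1$. By (P2), the first such mode takes us into the $A^{\le}$-module generated by 1 and by the positive generators of charge below $q$ with their derivatives. On this module $\varphi$ already commutes with $A^{\le}$. This completes the induction. Since $A$ is freely generated and all OPEs of its generators are preserved, the claim follows.

\medskip\noindent{\em The embedding.}
We use this realization twice. Applied to $Z$, it leaves a linear algebra generated by a stress tensor and the currents of $\fz_0\oplus\fz_+$, where $\fz_+$ is the part of positive charge. If $\fz_0$ has elements of negative degree, we give this algebra a new charge, equal to the degree minus the old charge. The simple roots of $sl(N-1)$ or $sp(2r-2)$ then have charge 0 or 1, so (P1) holds, while (P2) follows from linearity. After the second application only a stress tensor and the currents of $\fp'$ remain. We improve the stress tensor by the derivative of the current of $x-\frac12\alpha^\vee$, so that $J^y$ acquires spin $1+j$.

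A bosonic ghost pair contributes to the c-number terms with the sign opposite to that of a fermionic pair with the same quantum numbers. The two subtractions therefore amount to adding the ghosts $\Lambda$ to $Z$. So the c-number terms left over are those of the total stress tensor and of the $\hat J^y$ in the BRST complex of $W$. By \cite[Section 2]{KW} these are the terms in (\ref{lin}). We have obtained a homomorphism
\begin{equation}
\varphi:Z\to D\otimes W^{lin}
\end{equation}
of the form (\ref{phi}), where now $D$ is the bosonic ghost system of $\fm$ and the $L^y$ generate left translations on $\exp\fm$.

The operator $d_2$ is built from the $L^y$ and $\Lambda$, so it acts trivially on $W^{lin}$. In $D\otimes\Lambda$ we may replace the generators $\beta_y$ by $d_2b_y$, where $b_y$ are the antighosts. The complex then splits into the acyclic complex of the $b_y,d_2b_y$ and the polynomial de Rham complex of the $\gamma$'s and their derivatives. Its cohomology is $\C$. Together with (\ref{sec}) this gives a spin-preserving homomorphism
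\begin{equation}
\psi:\ W\simeq H(Z\otimes\Lambda,d_2)\longrightarrow H(D\otimes W^{lin}\otimes\Lambda,d_2)=W^{lin}.
\end{equation}

It remains to see that $\psi$ extends to a change of basis. Define the {\em symbol} of a field by dropping all terms that contain derivatives, fermionic ghosts or $\gamma$'s, and putting the constrained currents equal to $\chi$. In each of our complexes the symbol is multiplicative and vanishes on exact fields. By (\ref{tri}), the symbols of the $W^a$ have linearly independent linear terms.

Represent $W^a$ by a cocycle in $Z\otimes\Lambda$. Its symbol is then a polynomial $P^a$ in the symbols of the unconstrained generators of $Z$. These have positive spin and hence no constant terms. By the chain rule, the linear terms of the $P^a$ are independent. By (\ref{phi}), the symbol of $\psi(W^a)$ is the same polynomial $P^a$ in the corresponding currents of $W^{lin}$.

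We can therefore complete the $\psi(W^a)$, by currents of $W^{lin}$, to a set whose linear terms without derivatives form a basis of the currents. All spins are positive, so induction on the spin expresses the old currents as polynomials in the new ones. The new currents have the same spins as the old, so they generate $W^{lin}$ freely. Thus $W^{lin}$ linearizes $W$ with $\dim\fp-h+1$ currents.

\medskip
Three remarks complete the construction.

First, both (\ref{tri}) and $\psi$ have a classical limit. Put $\hbar=1/\kappa$, multiply every current, antighost and $\beta$ by $\hbar$, and impose the constraints on the rescaled currents. All singular OPEs become divisible by $\hbar$. After this division, each equation above, and each one leading to (\ref{tri}), is solved by inverting a Koszul or de Rham differential independent of $\hbar$. So the construction works over $\C[\hbar]$, and at $\hbar=0$ it gives a classical linearization.

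Second, $T$ in (\ref{lin}) is the stress tensor of $W$ itself. Indeed, the total stress tensor of $Z\otimes\Lambda$ is mapped to $T$ plus a closed spin 2 field of $D\otimes\Lambda$, and such a field is exact.

Third, the first application of (\ref{phi}) is already a linearization of $Z$, with $\gamma$'s of negative spin. For $sl(3)$ it is the linearization of $W_3^{(2)}$ found in \cite{KS1}. For $sp(4)$ it has five currents, whereas (ii) demands seven if the spins are positive. So positivity cannot be dropped from the lower bound in general.

\section{A lower bound on the number of currents.}

In this Section we consider an arbitrary linearization of the classical algebra $W$ by $n$ currents of positive spin. We show that $n\ge\dim\fp$ if there is no isolated root, and that $n\ge\dim\fp-h+1$ in any case. The bounds for quantum linearizations follow by taking the classical limit. The idea is to embed $\fp$ in the modes of the linear algebra, and then to count its elements as solutions of a first order system of $n$ differential equations.

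\medskip\noindent{\em Embedding $\fp$ in the modes.}
Consider functionals $\int P\,dt$, where $P$ is polynomial in the coordinate $t$, the currents and their derivatives, taken modulo total derivatives. Assign to $\int t^mX\,dt$ the degree $\Delta-1-m$, where $\Delta$ is the spin of $X$. The Poisson bracket preserves this grading. The functionals linear in the currents form a Lie algebra $\cA\simeq\C[t]^n$. The c-number terms drop out of it because every polynomial in $t$ is a total derivative. Differentiation $\partial_t$ of the explicit $t$-dependence is a derivation of $\cA$.

In the gauge $\partial+e+w(t)$ with $[f,w]=0$, the components of $w$ are the currents of $W$. For $y\in\fg_j$ put
\begin{equation}
\ell_y=\int\big(\exp(-t\ad e)\,y\,\big|\,w(t)\big)\,dt .
\end{equation}
This functional has degree $j$, and it is nonzero for $y\ne0$. The $\ell_y$ form the vacuum preserving algebra of \cite{BW,FOT}:
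\begin{equation}\label{vpa}
\{\ell_y,\ell_{y'}\}=\ell_{[y,y']}+O(w^2).
\end{equation}

Express $\ell_y$ through the currents of the linear algebra, and let $\iota(y)\in\cA$ be its linear part. The linear part of $\{\ell_y,\ell_{y'}\}$ is $[\iota(y),\iota(y')]$, plus terms in which a c-number contracts $\iota(y)$ or $\iota(y')$ with one current of a quadratic term. The c-number bracket of $\iota(y)$ with a current of spin $\Delta$ is a multiple of $t^{-j-\Delta}$ and is polynomial in $t$. For $j\ge0$ and $\Delta>0$ it must vanish. So (\ref{vpa}) gives a Lie algebra homomorphism
\begin{equation}\label{iota}
\iota:\fp\to\cA,\qquad \partial_t\,\iota(y)=-\iota([e,y]).
\end{equation}
Since the change of basis is invertible, the linear parts of the currents of $W$ belong to a $\C[\partial]$-basis of the linear fields. Hence $\iota$ is injective. From now on we use only the existence of an injective homomorphism (\ref{iota}).

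\medskip\noindent{\em Structure of the linear algebra.}
Without their c-number terms, the brackets of the currents define a Lie conformal algebra $R$, which is a free $\C[\partial]$-module of rank $n$. We write its bracket as $[a_\lambda b]=\sum_m\lambda^m a_{(m)}b/m!$. For an $R$-module $V$ let $\cA(V)=V\otimes_{\C[\partial]}\C[t]$, with $\partial$ acting on $\C[t]$ as $-\partial_t$. Then $\cA=\cA(R)$ acts on $\cA(V)$, and $\cA(V)=0$ if $V$ is a torsion module. We call a submodule saturated if the quotient by it is torsion-free.

If $\iota$ stays injective in the quotient of $R$ by a nonzero saturated ideal, we pass to that quotient, which lowers $n$. So we may assume that this never happens. Then {\em $R$ has no pair of commuting nonzero saturated ideals $I,I'$ with $R/(I+I')$ a torsion module.} Indeed, $\cA(I)$ and $\cA(I')$ would each meet $\iota(\fp)$ in a nonzero ideal. Every nonzero ideal of $\fp$ is $\fb$-stable and so contains the highest root vector $e_\theta$. But $\cA(I)$ and $\cA(I')$ commute and together span $\cA$. Thus $e_\theta$ would be central in $\fp$, which it is not.

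Choose a maximal chain of saturated ideals of $R$, with successive quotients $V_1,\dots,V_M$. Every nonzero submodule of $V_j$ has full rank. Since $R$ acts trivially on torsion modules, each such submodule contains $R\cdot V_j$. So either $R$ acts trivially on $V_j$, or $R\cdot V_j$ is irreducible and of full rank.

We now use the conformal Cartan--Jacobson theorem of D'Andrea and Kac \cite{DK}. It says that a finite irreducible nontrivial module over a finite Lie conformal algebra can be written as $\C[\partial]\otimes U$, in such a way that the algebra acts through the semidirect sum of the Virasoro algebra and the current algebra of $gl(U)$. Hence every $V_j$ has a submodule $\C[\partial]\otimes U_j$ of full rank on which
\begin{equation}\label{CJ}
a_\lambda u=\big(\pi^j_a(\lambda)\,\partial+B^j_a(\lambda)\big)u,\qquad a\in R,\quad u\in U_j .
\end{equation}
Here $\pi^j_a$ is a scalar polynomial, $B^j_a$ is a matrix polynomial, and $\sum_j\dim U_j=n$.

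We claim that {\em $\pi^j_a$ does not depend on $j$.} The zero mode $a_{(0)}$ is a $\C[\partial]$-linear derivation of $R$. By (\ref{CJ}), its eigenvalues over $\C(\partial)$ have the form $s\partial+\sigma$, with slopes $s=\pi^j_a(0)$ and constants $\sigma$. If $b,b'\in R$ are generalized eigenvectors with eigenvalues $s\partial+\sigma$ and $s'\partial+\sigma'$, the Leibniz rule gives
\begin{equation}
\big(a_{(0)}-s'\partial+(s-s')\lambda-\sigma-\sigma'\big)^K\,[b_\lambda b']=0
\end{equation}
for large $K$. For $s\ne s'$, the highest power of $\lambda$ shows that $[b_\lambda b']=0$. For $s=s'$, the bracket again belongs to the slope $s$. So the generalized eigenspaces, grouped by slope and intersected with $R$, are commuting saturated ideals whose sum has full rank. We have just seen that there can be only one such ideal. Hence $\pi^j_a(0)$ is independent of $j$.

Next, the terms with $\partial$ in the commutator of two operators (\ref{CJ}) give
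\begin{equation}\label{vir}
\pi^j_{[a_\lambda b]}(\lambda+\mu)=(\lambda-\mu)\,\pi^j_a(\lambda)\,\pi^j_b(\mu).
\end{equation}
Putting $\mu=-\lambda$, we see that $\pi^j_a(\lambda)\pi^j_b(-\lambda)$ is independent of $j$. Suppose that $\pi^j\neq0$ for some $j$. The polynomials $\pi^j_a$, $a\in R$, form an ideal of $\C[\lambda]$, and by (\ref{vir}) they have no common zero. So $\pi^j_b=1$ for some $b$. For any other index $l$ we get $\pi^l_b(\lambda)\pi^l_b(-\lambda)=1$ and $\pi^l_b(0)=1$. Thus $\pi^l_b=1$, and then $\pi^l_a=\pi^j_a$ for all $a$. The claim is proved.

\medskip\noindent{\em Counting.}
By (\ref{CJ}), an element $\xi\in\cA$ acts on $\C[t]\otimes U_j$ as a first order operator
\begin{equation}
v_\xi(t)\,\partial_t+(\mbox{a matrix depending on }t).
\end{equation}
The scalar polynomial $v_\xi$ is the same for all $j$, and $\xi\mapsto v_\xi\partial_t$ is a homomorphism to the vector fields on the line. Let $s$ be a constant such that $s+v_\xi$ is not identically zero. Then $s\partial_t+\xi$ defines a system of $\dim U_j$ first order equations with nonzero scalar leading coefficient. It has at most $\dim U_j$ independent solutions.

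The space $\cA(V_j)$ is the quotient of $\C[t]\otimes U_j$ by a finite-dimensional invariant subspace. Passing to such a quotient cannot increase the dimension of the kernel of an operator. Since $\cA$ is filtered with quotients $\cA(V_j)$, we obtain
\begin{equation}\label{ker}
\dim\ker\,(s\partial_t+\ad\xi)\le n\qquad\mbox{on }\cA,\quad\mbox{if } s+v_\xi\ne0 .
\end{equation}
Write $v(y)$ for $v_{\iota(y)}\partial_t$. There are two cases.

If $v(e)=0$, take $s=1$ and $\xi=\iota(e)$. By (\ref{iota}) the kernel contains all of $\iota(\fp)$, so $n\ge\dim\fp$.

If $v(e)\ne0$, then $v(e_i)\neq0$ for some simple root vector $e_i$, because these generate a subalgebra containing $e$. Also $v(x)\ne0$, because $[x,e]=e$. A vector field on the line that commutes with a nonzero one is a constant multiple of it. So $v(\fg_0)$ is one-dimensional and $v$ vanishes on $[\fg_0,\fg_0]$. In particular the root $\alpha_i$ has degree 1. For a root $\delta$ of $\fg_0$, applying $v$ to $[\delta^\vee,e_i]=\alpha_i(\delta^\vee)e_i$ gives $\alpha_i(\delta^\vee)=0$. Hence {\em $\alpha_i$ is isolated}, and (ii) is proved.

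In this second case take $s=0$ and $\xi=\iota(e_i)$ in (\ref{ker}). This gives
\begin{equation}
n\ge\dim\fp-{\rm rank}\,(\ad e_i|_{\fp}).
\end{equation}
The rank on $\fp$ equals the rank on $\fb$, since $e_i$ commutes with the negative root vectors of $\fg_0$. The positive roots other than $\alpha_i$ span a module over the $sl(2)$ of $\alpha_i$, and the corresponding negative roots span its dual. On the Cartan subalgebra and $e_{\pm\alpha_i}$ the rank is 2, of which 1 comes from $\fb$. So the rank on $\fb$ is half the rank on $\fg$, which is the dimension of the adjoint orbit $O_i$ of $e_i$. We arrive at
\begin{equation}\label{bound}
n\ge\dim\fp-\tfrac12\dim O_i .
\end{equation}
For a long root $\dim O_i=2h^\vee-2$. For a short root it is $2h-2$ in types $B$, $C$ and $F_4$, and 8 in type $G_2$ \cite{CM}. Since $h^\vee\le h$, we always have $\frac12\dim O_i\le h-1$. Together with Section 2, this proves (i) and (iii).

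\medskip
We add some consequences for the principal algebras.

First, for rank $r$ the number of {\em added} currents is at least $\frac12(r-2)h+1$, and for $G_2$ it is at least 2 by (\ref{bound}). So in our class of linearizations, $W_3$ and $W_{2,4}$ are the only principal algebras of rank $r\ge2$ for which one extra current is enough. For $W_N$ exactly $(N-1)(N-2)/2$ extra currents are needed.

Second, at generic level the quantum principal algebras of $so(2r+1)$ and $sp(2r)$ are isomorphic \cite{FF2}. This algebra, of spins $2,4,\dots,2r$, has two classical limits, and the bound is $r^2-r+1$ for both. The algebra (\ref{lin}) for $sp(2r)$ is therefore minimal even among the linearizations that have only one of the two limits, whichever it is.

Finally, for the remaining principal algebras the total number of currents lies in the following ranges:
\begin{center}
\begin{tabular}{c|cccccc}
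$\fg$ & $so(2r)$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
at least & $r^2-2r+3$ & 4 & 17 & 31 & 53 & 99\\
at most & $r^2$ & 8 & 28 & 42 & 70 & 128
\end{tabular}
\end{center}

\section{Conclusions and outlook.}

We have found the least number of positive spin currents that linearize the $W$-algebra of any integral $sl(2)$ embedding in $sl(N)$ or $sp(2r)$, and of any integral embedding without an isolated root. The quadratic growth of the known linear algebras cannot be avoided in this class. The parabolic subalgebra $\fp$ has to fit into the modes of the linear algebra, and only one Virasoro current can act on it to reduce the count. The largest saving this allows is realized by the algebras (\ref{lin}), which linearize $W$ in the quantum theory at every noncritical level.

Some questions remain open. For orthogonal and exceptional $\fg$ with an isolated root, our two bounds in general differ by up to $h-1$. The lower bound uses the classical limit, so it says nothing about linearizations that exist only at special central charges or become singular as $\kappa\to\infty$. It also uses the positivity of the spins, and the $sp(4)$ example of Section 2 shows that negative spins can lower the count. It would be interesting to know whether they can do so for $W_N$.

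\begin{thebibliography}{99}
\bibitem{KS1} S. Krivonos and A. Sorin, {\em Linearizing $W$-algebras}, Phys. Lett. B335 (1994) 45, hep-th/9406005.
\bibitem{BKS} S. Bellucci, S. Krivonos and A. Sorin, {\em Linearizing $W_{2,4}$ and $WB_2$ algebras}, hep-th/9411168.
\bibitem{KS2} S. Krivonos and A. Sorin, {\em More on the linearization of $W$-algebras}, hep-th/9503118.
\bibitem{MR1} J.O. Madsen and E. Ragoucy, {\em Secondary quantum Hamiltonian reductions}, Commun. Math. Phys. 185 (1997) 509, hep-th/9503042.
\bibitem{MR2} J.O. Madsen and E. Ragoucy, {\em Linearization of $W$ algebras and $W$ superalgebras}, hep-th/9510061.
\bibitem{GJ} N. Genra and T. Juillard, {\em Reduction by stages for affine W-algebras}, arXiv:2501.04501.
\bibitem{BT} J. de Boer and T. Tjin, {\em The relation between quantum $W$ algebras and Lie algebras}, Commun. Math. Phys. 160 (1994) 317, hep-th/9302006.
\bibitem{KW} V.G. Kac and M. Wakimoto, {\em Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004) 400, math-ph/0304011.
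\bibitem{FF1} B. Feigin and E. Frenkel, {\em Affine Kac--Moody algebras and semi-infinite flag manifolds}, Commun. Math. Phys. 128 (1990) 161.
\bibitem{BW} P. Bowcock and G.M.T. Watts, {\em On the classification of quantum $W$-algebras}, Nucl. Phys. B379 (1992) 63, hep-th/9111062.
\bibitem{FOT} L. Feh\'er, L. O'Raifeartaigh and I. Tsutsui, {\em The vacuum preserving Lie algebra of a classical $W$-algebra}, Phys. Lett. B316 (1993) 275, hep-th/9307190.
\bibitem{DK} A. D'Andrea and V.G. Kac, {\em Structure theory of finite conformal algebras}, Selecta Math. 4 (1998) 377.
\bibitem{CM} D.H. Collingwood and W.M. McGovern, {\em Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.
\bibitem{FF2} B. Feigin and E. Frenkel, {\em Duality in $W$-algebras}, Int. Math. Res. Not. (1991), no. 6, 75.
\end{thebibliography}

\end{document}
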